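\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cB}{\overline{B}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}

\title{Wandering domains and universal dynamics of Zorich maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An exponential map has no wandering domains and at most one attracting cycle, and its Julia set is the whole plane if its omitted value escapes. We prove that all three statements fail in the family $AZ+a$, for every piecewise smooth Zorich map $Z$ in every dimension $d\geq2$. The family contains maps whose omitted value escapes and which have wandering domains of prescribed shape, infinitely many attracting cycles, and rescaled iterates approximating every embedding of the ball with constant positive Jacobian. For large parameters they accumulate at the Zorich maps whose Julia set was shown by Tsantaris to be $\mathbb{R}^3$. In the plane they accumulate at $e^z$. For $d\geq3$ we also show that density of hyperbolicity fails.
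\end{abstract}

\maketitle

\section{Introduction}

The dynamics of an exponential map $E_\kappa(z)=\kappa e^z$ is governed by one orbit, that of the omitted value $0$. There is at most one attracting cycle, and it must attract $0$. There are no wandering domains, by the extension of Sullivan's theorem \cite{Sullivan} in \cite{BR,EL,GK}. If $0$ escapes to infinity then the Julia set is $\C$, a fact which contains Misiurewicz's theorem on $e^z$ \cite{Mis}. Devaney \cite{Dev} showed that $e^z$ is nevertheless a limit of maps for which $0$ is attracted to an attracting cycle. The density of hyperbolicity problem asks whether such maps are dense in the family.

The quasiregular counterparts of the exponential are the \emph{Zorich maps} \cite{Zorich}. Let $d\geq2$ and let $h$ be an $L$-bi-Lipschitz map of $Q=[-1,1]^{d-1}$ onto the closed upper unit hemisphere of $\R^d$. Writing $x=(x',x_d)$, put
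\[Z(x)=e^{x_d}h(x'),\qquad x\in Q\times\R,\]
and extend $Z$, and with it $h$, by reflections in the sides of the beam and in the hyperplane $x_d=0$. We orient $h$ so that $Z$ is sense-preserving. We call $Z$ \emph{piecewise smooth} if $h$ is $C^\infty$ outside a closed subset of $Q$ of upper box dimension less than $d-1$. An example is the \emph{standard} Zorich map, for which
\[h(x')=\Big(\frac{x'}{|x'|}\sin\frac{\pi\|x'\|_\infty}{2},\ \cos\frac{\pi\|x'\|_\infty}{2}\Big).\]
Once $Z$ is fixed we have the finite-dimensional family
\[f_{A,a}=AZ+a,\qquad A\in GL_d(\R),\quad \det A>0,\quad a\in\R^d,\]
and $a$ is the omitted value of $f_{A,a}$. Each of these maps has a Julia set $\J(f)$ in the sense of Bergweiler and Nicks \cite{BN}. A \emph{wandering domain} is a component of $\R^d\setminus\J(f)$ whose forward images lie in pairwise different components.

Previous work supports the analogy with the exponential family. For suitable parameters the Julia set consists of curves which exhibit Karpi\'nska's dimension paradox \cite{Berg,BN}, and their smoothness was studied in \cite{Com}. Tsantaris \cite{Ts} proposed the linear group as a parameter space and proved an analogue of Misiurewicz's theorem. Let
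\[A_{\nu,\lambda}=\diag(\nu,\dots,\nu,\nu\lambda).\]
He showed that if $d=3$, the planes $x_1=\pm x_2$ are invariant under $Z$, $\lambda>L^5$ and $\nu>\sqrt{2L/\lambda}$, then $\J(A_{\nu,\lambda}Z)=\R^3$. His symmetry hypothesis implies that $h(0)$ is the vertical unit vector $e_d$.

The question behind these results is how much of the theory of the exponential family holds for Zorich maps. We show that the general theorems recalled in the first paragraph fail, whichever piecewise smooth $Z$ is chosen. Let $X\subset\R^d$ be a \emph{full} compact set, that is, a non-empty compact set with connected complement. We say that $f=f_{A,a}$ is \emph{$X$-wild} if it has the following three properties.
\begin{enumerate}[label=(W\arabic*)]
\item The omitted value $a$ lies in $\J(f)$, and $f^n(a)\to\infty$.
\item There is a $C^1$ diffeomorphism $\varphi$ of $\R^d$ such that $\varphi(\partial X)\subset\J(f)$, the sets $f^n(\varphi(X))$ are pairwise disjoint, and every component of $\varphi(\operatorname{int}X)$ is a wandering domain.
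\item Let $g$ be any $C^\infty$ embedding of the closed unit ball in $\R^d$ with constant positive Jacobian. For all $r\geq1$ and $\varepsilon>0$ there are $n\geq1$ and a map $\chi(y)=x+\rho y$, $\rho>0$, with $\|\chi^{-1}\circ f^n\circ\chi-g\|_{C^r}<\varepsilon$.
\end{enumerate}

\begin{theorem}\label{main}
Let $Z$ be a piecewise smooth Zorich map of $\R^d$, $d\geq2$, and let $X$ be a full compact set. Then some map $AZ+a$ is $X$-wild.

If $h(0)=e_d$, $\lambda>L$ and $\nu>8L$, then the parameters $(A,a)$ of $X$-wild maps accumulate at $(A_{\nu,\lambda},0)$. For the standard Zorich map this holds for all $\lambda\geq1$ and $\nu>8L$.
\end{theorem}

\begin{remark}
The theorem applies to every map in Tsantaris's theorem with $\nu>8L$. The wandering domains may be balls, knotted solid tori or Lakes of Wada. A wild map has infinitely many attracting cycles. Indeed, (W3) with $g(y)=ty$ gives attracting fixed points of iterates whose Jacobians are dense in $(0,1)$, and finitely many cycles cannot do this. By (W1), none of these cycles attracts the omitted value.
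\end{remark}

For $d\geq3$ Zorich maps have a branch set, but this is not the cause of the phenomenon. It already occurs for real-analytic covering maps $\C\to\C\setminus\{0\}$ with arbitrarily small dilatation.

\begin{theorem}\label{plane}
Let $X\subset\C$ be a full compact set. For every $\mu\in(0,1)$ there are $\alpha,\beta\in\C\setminus\{0\}$ with $|\beta|=\mu|\alpha|$ such that
\[z\mapsto\alpha e^z+\beta e^{\bar z}\]
is $X$-wild. For every $\kappa>1/e$, the parameters $(\alpha,\beta)$ of $X$-wild maps accumulate at $(\kappa,0)$.
\end{theorem}

Property (W3) also produces behaviour that is stable under perturbation.

\begin{theorem}\label{hyp}
Let $d\geq3$ and let $Z$ be piecewise smooth. There is a non-empty open set of parameters $(A,a)$ for which the orbit of $a$ enters the basin of a Plykin attractor of an iterate of $f_{A,a}$. Its closure contains the parameters $(A_{\nu,\lambda},0)$ of Theorem \ref{main}. In particular, the maps whose omitted value is attracted to an attracting cycle are not dense in the family.
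\end{theorem}

Nicks \cite{Nicks} constructed planar quasiregular maps with wandering behaviour that polynomials cannot have. Entire functions with wandering domains of prescribed shape were obtained by Boc Thaler \cite{BT} and by Mart\'i-Pete, Rempe and Waterman \cite{MRW}. The form of (W2) comes from \cite{MRW}, and from both papers we take the idea of fixing the boundary by a sequence of outside points with different behaviour. These constructions build the map for the purpose, whereas here only finitely many parameters are available. Wandering domains in explicit families were found by other mechanisms for polynomial skew products \cite{ABDPR} and for H\'enon maps \cite{BB}. Property (W3) is a constant Jacobian version of the universal dynamics of Bonatti and D\'iaz \cite{BD} and Turaev \cite{Tur1,Tur2}. As in Turaev's work, we reach it by composing shears that arise as rescaling limits.

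The idea of the proof is the following. A point with very negative last coordinate is mapped close to $a$, and then follows the orbit of $a$ for a time determined by its depth. Points at different depths therefore leave that orbit at different times. We choose $a$ so that the derivatives $Df^n(a)$ take prescribed values, up to very small errors, at a sequence of times. One map can then imitate an almost arbitrary sequence of maps of the family. Each return to great depth forces a large expansion in one direction. For a conformal map this means expansion in all directions, but otherwise the expansion can be cancelled at the next return.

Section 2 contains notation and a shadowing lemma. In section 3 we study products of derivatives, and in section 4 we construct the orbit of the omitted value. Sections 5 and 6 deal with (W3) and (W2). The theorems are proved in section 7, and section 8 lists some questions.

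\section{Preliminaries and background on quasiregular dynamics}

By definition \cite{BN}, $x\in\J(f)$ if $\R^d\setminus\bigcup_{n\geq1}f^n(U)$ has conformal capacity zero for every neighbourhood $U$ of $x$. We only need to know that a point has capacity zero and a ball does not, that $\J(f)$ is closed and completely invariant, and that non-constant quasiregular maps are open.

From now on $Z$ is piecewise smooth. We call $x_d$ the \emph{height} of $x$. The map $Z$ is periodic with respect to $\Lambda=4\mathbb{Z}^{d-1}\times\{0\}$, and we write $x\equiv y$ if $x-y\in\Lambda$. The Julia sets of our maps are invariant under $\Lambda$. When $A$ is fixed we put
\[F=AZ,\qquad f_a=F+a,\qquad \xi_n(a)=f_a^n(a).\]
Note that $F(x+te_d)=e^tF(x)$, and so $DF(x)e_d=F(x)$.

Let $\Omega$ be the set of points near which $Z$ is a $C^\infty$ diffeomorphism. It is open and invariant under $\Lambda+\R e_d$, and its complement meets each ball in a set of upper box dimension less than $d$. On $\Omega$ the columns of $Dh$ are orthogonal to $h$, so
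\[|DF|\,|DF^{-1}|\leq K_A:=L^2|A|\,|A^{-1}|.\]
For a compact set $Y\subset\Omega$ let $\widehat Y=Y+\Lambda+\R e_d$. By compactness and homogeneity there is $c=c(Y)>0$ such that the following hold for all $x\in\widehat Y$.
\begin{enumerate}[label=(P\arabic*)]
\item On $B(F(x),ce^{x_d})$ there is a branch of $F^{-1}$ which sends $F(x)$ to $x$ and has Lipschitz constant $e^{-x_d}/c$.
\item We have $\cB(x,c)\subset\Omega$. The derivatives of each order of
\[\zeta_x(y)=DF(x)^{-1}\big(F(x+y)-F(x)\big)=y+O(|y|^2)\]
are bounded on $|y|\leq c$, independently of $x$.
\end{enumerate}

The next lemma turns a chain of inverse branches into a parameter.

\begin{lemma}\label{shadow}
Let $D_m,\dots,D_n$ be closed balls. Let $\alpha:D_m\to\R^d$ be $1$-Lipschitz with $\xi_m(\alpha(z))\equiv z$, and put $U=\alpha(D_m)$. For $m\leq j<n$ let $\psi_j:D_{j+1}\times U\to D_j$ satisfy
\[f_a(\psi_j(z,a))\equiv z,\qquad|\psi_j(z,a)-\psi_j(\tilde z,\tilde a)|\leq\tfrac14\big(|z-\tilde z|+|a-\tilde a|\big).\]
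Then for each $z_n\in D_n$ the system
\[z_j=\psi_j(z_{j+1},a)\quad(m\leq j<n),\qquad a=\alpha(z_m)\]
has a unique solution. It satisfies $\xi_j(a)\equiv z_j$, and $a$ and all the $z_j$ are $1$-Lipschitz functions of $z_n$. For an infinite sequence of balls of bounded radii the infinite system also has a solution.
\end{lemma}

\begin{proof}
The system is the fixed point equation of a map with Lipschitz constant $1/2$ on the product of the balls, taken with the supremum metric. For two solutions of the finite system, $\Delta=\max_{j<n}|z_j-\tilde z_j|$ satisfies $4\Delta\leq\max\{\Delta,|z_n-\tilde z_n|\}+\Delta$. Hence $\Delta\leq|z_n-\tilde z_n|/3$.
\end{proof}

\section{Products of derivatives of Zorich maps}

For $\det M>0$ write $[M]=(\det M)^{-1/d}M$. Let $\Omega^+=\{x\in\Omega:F(x)_d>0\}$ and let $S(A)$ be the semigroup generated by the matrices $[DF(x)]$, $x\in\Omega^+$. We call $A$ \emph{controllable} if $S(A)=SL_d(\R)$. We call $A$ \emph{good} if, in addition, $F(p)_d=0$ for some $p\in\Omega$.

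We use two results from Lie theory.
\begin{enumerate}[label=(L\arabic*)]
\item A subsemigroup of $SL_d(\R)$ which has non-empty interior and is transitive on the lines through the origin is the whole group. This is due to San Martin and Tonelli \cite{ST}; see also \cite{SS}. They show that a proper subsemigroup with interior has an invariant set inside an open Bruhat cell of some flag manifold. It therefore preserves a family of proper subspaces with a common complement, and the lines in these subspaces form a proper invariant set.
\item An irreducible Lie subalgebra of $\mathfrak{sl}_d(\C)$ containing a matrix of rank one is either $\mathfrak{sl}_d(\C)$ or the algebra of a symplectic form. This is part of Cartan's classification of algebras of infinite type \cite{GQS}.
\end{enumerate}
A matrix is \emph{proximal} if it has a simple eigenvalue whose modulus exceeds that of all the others.

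\begin{lemma}\label{criterion}
Let $S$ be either $S(A)$ or the set of inverse transposes of its elements. Suppose that every orbit of $S$ in projective space is dense, and that $\overline S$ contains a proximal matrix. Then $A$ and all nearby matrices are controllable.
\end{lemma}

\begin{proof}
We begin with the usual accessibility argument of control theory; compare \cite{JS}. Let $\Gamma(x)$ be $[DF(x)]$ or its inverse transpose, according to the case. For a word $\mathbf x=(x^1,\dots,x^n)$ of points of $\Omega^+$ put $\Pi(\mathbf x)=\Gamma(x^1)\cdots\Gamma(x^n)$. Let $V_{\mathbf x}\subset\mathfrak{sl}_d(\R)$ be the image of $D\Pi(\mathbf x)$, multiplied on the right by $\Pi(\mathbf x)^{-1}$. Then
\[V_{\mathbf{xy}}=V_{\mathbf x}+\Ad(\Pi(\mathbf x))V_{\mathbf y}.\]
Fix $\mathbf x$ such that $W=V_{\mathbf x}$ has maximal dimension. Then $V_{\mathbf y}\subset\Ad(\Pi(\mathbf x))^{-1}W$ for all $\mathbf y$, and taking $\mathbf y=\mathbf x$ shows that the last space is $W$. The inclusion $V_{\mathbf{yx}}\subset W$ now gives $\Ad(\Pi(\mathbf y))W=W$. Differentiating this at $\mathbf y=\mathbf x$, we see that $W$ is a Lie algebra.

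The lines $\R u$ with $Wu+\R u\neq\R^d$ form a closed $S$-invariant set. This set does not contain the line through $\Gamma(x)e_d$ for $x\in\Omega^+$, because both
\[DF(x)e_d=F(x)\qquad\text{and}\qquad DF(x)^{-T}e_d=e^{-x_d}A^{-T}h(x')\]
are local diffeomorphisms as functions of $x$. So the set is empty. In particular $W$ is irreducible.

Let $g\in\overline S$ be proximal. Let $\pi_+$ and $\pi_-$ be its spectral projections for the eigenvalues of largest and of least modulus, and let $\R u$ be the image of $\pi_+$. The map $T\mapsto\pi_-T\pi_+$ is the spectral projection of $\Ad(g)$ for its eigenvalues of least modulus. It is a real polynomial in $\Ad(g)$, so it preserves $W$. It does not vanish on $W$, since $Wu+\R u=\R^d$. Thus $W$ contains a matrix of rank one. The commutant of $W$ is a division algebra which preserves the image of this matrix, so it is $\R$, and $W\otimes\C$ is irreducible. By (L2), either $W=\mathfrak{sl}_d(\R)$, or $d\geq4$ and $W$ preserves a complex symplectic form. In the second case the real or imaginary part is a non-zero invariant form, which is symplectic by irreducibility.

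Suppose that the second case occurs. Passing to the dual form if necessary, we get a symplectic form $\omega$ such that all the matrices $(\partial_iDF)DF^{-1}$ lie in $\mathfrak{sp}(\omega)+\R I$. On a small ball in $\Omega^+$ we then have $F^*\omega=b(x)\omega_0$, with $b\neq0$ and $\omega_0$ a constant symplectic form. Since $F^*\omega$ is closed and $d\geq4$, the function $b$ is constant. This contradicts $b(x+te_d)=e^{2t}b(x)$.

Hence $\Pi$ is a submersion at $\mathbf x$ and $S$ has interior. Given two lines, the orbit of the first meets the image of the second under $(\operatorname{int}S)^{-1}$, because this image is open. So $S$ is transitive on lines, and $S=SL_d(\R)$ by (L1). Finally choose $\mathbf y$ with $\Pi(\mathbf{xy})=I$. As $\Pi$ is a submersion at $\mathbf{xy}$, the semigroup of any nearby matrix contains a neighbourhood of $I$, and is therefore the whole group.
\end{proof}

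Let $x_*=h^{-1}(e_d)\in Q$. Let $P$ be any limit of the matrices $D(h_1,\dots,h_{d-1})$ along smooth points tending to $x_*$. Then $P$ is invertible and $|P|\leq L$. For the standard map we may take $P=\frac\pi2I$, by approaching $0$ along the first coordinate axis.

\begin{proposition}\label{control}
Suppose that the eigenvalues of $P$ all have modulus less than $\lambda$, or all have modulus greater than $\lambda$. Then there are good matrices $A$ with $Ae_d=\nu\lambda e_d$ arbitrarily close to $A_{\nu,\lambda}$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{criterion} to $A_{\nu,\lambda}$, using inverse transposes in the second case. The closure of $S(A_{\nu,\lambda})$ contains $[\diag(P,\lambda)]$. So in both cases $\overline S$ contains a proximal matrix whose powers send every non-horizontal line towards $\R e_d$. The lines through $\Gamma(x)e_d$, $x\in\Omega^+$, are dense by the formulas in the last proof. Hence all non-horizontal lines have dense orbits.

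It remains to see that a horizontal vector $u\neq0$ cannot stay horizontal under every $\Gamma(x)$. In the first case this would give $\partial_uh_d=0$ almost everywhere on $Q$. But $h_d$ is Lipschitz, positive inside $Q$ and zero on $\partial Q$. In the second case the locally Lipschitz function $\langle u,Z^{-1}\rangle$ on the upper half-space, where $Z^{-1}$ takes values in $Q\times\R$, would be constant on vertical half-lines. It has the same limit at infinity on all of them, so it would be constant, which is false.

Thus all matrices near $A_{\nu,\lambda}$ are controllable. Take $p\in\Omega$ with $p'$ close to $\partial Q$, so that $h(p')$ is almost horizontal. A small change in the first $d-1$ entries of the last row of $A_{\nu,\lambda}$ gives a matrix $A$ with $(AZ(p))_d=0$.
\end{proof}

Until the end of section 6 we fix a good matrix $A$ and a point $p\in\Omega$ with $p_d=F(p)_d=0$. We put $G=DF(p)$ and $\zeta=\zeta_p$. The \emph{matrix} of a finite sequence $q_0,\dots,q_i$ in $\Omega$ is $DF(q_i)\cdots DF(q_0)$. The sequence is a \emph{flight} for $f_a$ if $f_a(q_j)\equiv q_{j+1}$ for $j<i$ and $q_i=p+se_d$ for some $s$. We call $q_i$ its \emph{summit}. At a high summit the map expands strongly, while the image has bounded height. This will allow us to join any flight to any other.

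\begin{lemma}\label{flights}
There are a constant $C_0$ and a compact set $Y\subset\Omega$ containing $p$ with the following property. For every bounded set $U\subset\R^d$ there is a function $H(t)\to\infty$ such that, if $t$ is large, $a\in U$, $g\in SL_d(\R)$ and $|g^{\pm1}|\leq3$, then some concatenation of flights for $f_a$ has a matrix $M$ with $[M]=g$. It has at most $C_0$ points, all in $\widehat Y$ and with heights in $[H(t),C_0t]$, and its summits have height at least $t$.
\end{lemma}

\begin{proof}
All limits below are uniform for $a\in U$.

First we approximate an arbitrary fixed $g\in SL_d(\R)$. By controllability we can write $g=[G\,DF(w_{i-1})\cdots DF(w_0)]$ with $w_j\in\Omega^+$. Put $q_i=p+te_d$. Suppose that $q_{j+1}$ has been found and has large height $T$. The ray $a+\R_+F(w_j)$ reaches height $T$, so some $\Lambda$-translate of $q_{j+1}$ has the form $a+T'(F(w_j)+O(1/T))$ with $T'\asymp T$. This translate has a preimage
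\[q_j=w_j+(\log T')e_d+O(1/T).\]
We obtain a flight all of whose heights tend to infinity with $t$, and whose normalized matrix tends to $g$.

Next we construct a curve of flights. The set $F(\Omega^+)$ is an open cone in the upper half-space, and the directions of $\Lambda$ are dense among horizontal directions. So there are $\ell\in\Lambda\setminus\{0\}$, a compact interval $\mathcal I\subset(0,\infty)$ and a smooth curve $w:\mathcal I\to\Omega^+$ with $F(w(\theta))=\ell+\theta e_d$. The curve $\gamma(\theta)=[G\,DF(w(\theta))]$ has non-zero derivative, because $\gamma(\theta)e_d$ is parallel to $G(\ell+\theta e_d)$. Let $N=\lceil t/\min\mathcal I\rceil$. Using the branch of $F^{-1}$ with values near $w(\theta)$, the points
\[q_0=F^{-1}\Big(\ell+\theta e_d+\frac{p-a}{N}\Big)+(\log N)e_d,\qquad q_1=p+N\theta e_d\]
form a flight. Its normalized matrix is continuous in $\theta$ and tends uniformly to $\gamma(\theta)$.

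Fix an interior point $\theta_0$ of $\mathcal I$. Since $\mathfrak{sl}_d(\R)$ is simple, there are $u_1,\dots,u_n\in SL_d(\R)$, $n=d^2-1$, such that the matrices $\Ad(u_i)\big(\gamma'(\theta_0)\gamma(\theta_0)^{-1}\big)$ form a basis of it. Then
\[\Phi(\theta_1,\dots,\theta_n)=\prod_{i=1}^nu_i\,\gamma(\theta_i)\,\gamma(\theta_0)^{-1}u_i^{-1}\]
maps a neighbourhood of $(\theta_0,\dots,\theta_0)$ diffeomorphically onto a neighbourhood of $I$. By Brouwer's theorem there is a neighbourhood $\mathcal N$ of $I$ which is covered by every continuous map uniformly close to $\Phi$. Cover the compact set $\{|g^{\pm1}|\leq3\}$ by finitely many sets $g_j\mathcal N$. In the product $g_j\Phi$ replace the constant factors using flights of the first kind, and the factors $\gamma(\theta_i)$ using flights of the second kind. For large $t$ the resulting map takes every value in $g_j\mathcal N$. Only finitely many words and one curve have been used, so $C_0$ and $Y$ do not depend on $U$.
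\end{proof}

\section{The orbit of the omitted value}

Fix a compact neighbourhood $Y'\subset\Omega$ of $Y$ and put $c=c(Y')$. Fix $0<r_0<\min\{c,1\}$ such that $Y'$ contains the closed $r_0$-neighbourhood of $Y$. For $k\geq1$ define
\[b_k=p+k^4e_d,\qquad x_k=p-k^7e_d,\qquad\varepsilon_k=e^{-k^4/2}.\]
In the rest of the paper $x_k$ denotes this point and not a coordinate. Choose $k_*\geq d$ such that for $k>k_*$ we have
\begin{equation}\label{kstar}
4k^7e^{-(k-1)^4}/c\leq\varepsilon_k\leq r_0.
\end{equation}
A \emph{launch} consists of integers $m\geq0$, $k_1\geq k_*$ and a $1$-Lipschitz map $\alpha:\cB(b_{k_1},r_0)\to B(0,k_1^5)$ such that
\[\xi_m(\alpha(z))\equiv z,\qquad\xi_j(\alpha(z))\in\Omega\quad(0\leq j<m).\]
Launches always exist: take $m=0$, $\alpha=\id$ and $k_1$ large. The next lemma finds them near $a=0$, even if $h$ is not smooth at the origin.

\begin{lemma}\label{launch}
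Suppose that $h(0)=e_d$ and $Ae_d=\kappa e_d$ with $\kappa>1/e$. Put $t_n=E_\kappa^n(0)$ and let $N$ satisfy $e^{t_N}>8L|A^{-1}|$. Assume either that $N=0$, or that $0\in\Omega$ and $|D\xi_N(0)^{-1}|<1$. Then every neighbourhood of $0$ contains the image of a launch.
\end{lemma}

\begin{proof}
We have $\xi_j(0)=t_je_d$, and $t_j$ increases to infinity. Fix a closed ball $V\subset\Omega^+$ and $R$ with $V\subset B(0,R-1)$. Let $\varrho<1$ be small and let $n$ be large. Put $D_j=\cB(t_je_d,\varrho)$ for $N\leq j<n$, and $D_n=\cB(t_ne_d,R)$. The map $\xi_N$ has a $1$-Lipschitz inverse on $D_N$, whose image $U$ lies in $\cB(0,\varrho)$ and satisfies $\xi_j(U)\subset\Omega$ for $j<N$.

The branch of $Z^{-1}$ with values in $Q\times\R$ has Lipschitz constant $2Le^{-t_j}$ on the ball $B(e^{t_j}e_d,e^{t_j}/2)$. Hence the maps $\psi_j(z,a)=Z^{-1}(A^{-1}(z-a))$ satisfy the hypotheses of Lemma \ref{shadow}. For two solutions that lemma gives $|a-\tilde a|\leq|z_j-\tilde z_j|$. Since $z_{j+1}=F(z_j)+a$, it follows that $|z_{j+1}-\tilde z_{j+1}|\leq Ct_{j+1}|z_j-\tilde z_j|$. By the rapid growth of the $t_j$,
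\[|z_n-\tilde z_n|\leq t_n^2|z_j-\tilde z_j|\qquad(N\leq j<n).\]

Let $\Sigma$ be the set of $z_n\in D_n$ for which $z_j\notin\Omega$ for some $j<n$, and put $\delta=e^{-t_n/5}$. For a fixed $\beta>0$, each set $D_j\setminus\Omega$ is covered by $O(\delta^{\beta-d})$ balls of radius $\delta$. So the $2\delta$-neighbourhood of $\Sigma$ has volume $O(nt_n^{2d}\delta^\beta)$, which tends to $0$. We can therefore find $z^*\in V+t_ne_d$ such that $D=\cB(z^*,\delta)$ lies in $(D_n\cap\Omega)\setminus\Sigma$. On $D$ the parameter is a $1$-Lipschitz function of $z_n$, and $\xi_0(a),\dots,\xi_n(a)$ lie in $\Omega$.

The height of $F(z^*)$ is comparable to $e^{t_n}$. So for some large $k_1$, a $\Lambda$-translate of $b_{k_1}$ is within $O(e^{3t_n/4})$ of $F(z^*)$. By (P1) for $V$ there is an inverse branch $\psi_n$ on $\cB(b_{k_1},r_0)\times U$ with values within $O(e^{-t_n/4})$ of $z^*$, and hence in $D$. Lemma \ref{shadow} for the two balls $D$ and $\cB(b_{k_1},r_0)$ gives a launch with $m=n+1$ and image in $U$.
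\end{proof}

We now come to the main step. The matrices $B_k$ below are arbitrary, apart from a bound on their growth.

\begin{proposition}\label{tape}
Let a launch $\alpha$ be given, and let $B_k$ be matrices with
\begin{equation}\label{adm}
\det B_k>0,\qquad|B_k^{\pm1}|\leq e^k.
\end{equation}
Then there are a parameter $a$ in the image of $\alpha$, integers $n_k$ and vectors $\ell_k\in\Lambda$ such that $f=f_a$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item It satisfies \textup{(W1)}, and $|\xi_{n_k}(a)-\ell_k-b_k|\leq e^{-k^2}$ for large $k$.
\item For each $r$ and all large $k$, the ball $\cB(x_k,r_0)$ and its first $n_k$ images lie in $\Omega$, and the map
\[y\mapsto f^{n_k+1}(x_k+y)-\ell_k-b_k-B_k\big(e_d+\zeta(y)\big)\]
has $C^r$ norm at most $e^{-k^2}$ on $\cB(0,r_0)$.
\item For every $z\in\R^d$ there are parameters $\tilde a$ arbitrarily close to $a$ with $\xi_n(\tilde a)\equiv z$ for some $n$.
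\end{enumerate}
\end{proposition}

\begin{proof}
Let $U$ be the image of $\alpha$. It is compact and has diameter at most $2r_0$. We construct times $m=n_{k_1}<n_{k_1+1}<\cdots$ and points $p_j\in\widehat Y$, $j\geq m$, with $p_{n_k}=b_k$. The points with $n_{k-1}\leq j<n_k$ form \emph{block $k$}. We apply Lemma \ref{shadow} with $D_j=\cB(p_j,r_0)$, and let $a_k\in U$ be the parameter which corresponds to $z_{n_k}=b_k$.

Fix $k_0>k_1+m$, large in terms of the launch. For $k_1<k\leq k_0$, block $k$ is the single point $b_{k-1}$. For $k>k_0$ it consists of $b_{k-1}$, then flights for $f_{a_{k-1}}$ given by Lemma \ref{flights} with $t=k^4$, and then one point $p+s_ke_d$ with $k^6\leq s_k\leq2k^7$. We count the first and last points of a block as summits. The flights and $s_k$ will be chosen in Step 2.

\medskip\noindent\textbf{Step 1: inverse branches.}
Let $p_j$ be a summit in block $k$. Its height is at least $(k-1)^4$, the vector $F(p_j)$ is horizontal, and the height of $p_{j+1}$ is in $[0,2k^7]$. So there is $\ell\in\Lambda$ with $|z+\ell-a-F(p_j)|<4k^7$ for all $z\in\cB(p_{j+1},k^5)$ and $a\in U$. Define $\psi_j(z,a)=F^{-1}(z+\ell-a)$ by (P1). By \eqref{kstar} it has the Lipschitz bound required in Lemma \ref{shadow}, and
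\begin{equation}\label{summit}
\psi_j\big(\cB(p_{j+1},k^5)\times U\big)\subset\cB(p_j,\varepsilon_k).
\end{equation}
If $p_j$ is not a summit, then $f_{a_{k-1}}(p_j)=p_{j+1}+\ell$ for some $\ell\in\Lambda$. The same formula defines $\psi_j$ on $D_{j+1}\times U$, because the height of $p_j$ is at least $H(k^4)$ and $k_0$ is large. It has the required Lipschitz bound, and $\psi_j(p_{j+1},a_{k-1})=p_j$. Hence it takes values in $D_j$.

Consider any solution $(z_j)$ which extends at least to time $n_k$, and let $a$ be its parameter. By \eqref{summit} we have $|z_{n_{k-1}}-b_{k-1}|\leq\varepsilon_k$. Lemma \ref{shadow} then gives
\begin{equation}\label{close}
|a-a_{k-1}|\leq\varepsilon_k,
\end{equation}
and shows that up to time $n_{k-1}$ the solution is within $\varepsilon_k$ of the one for $a_{k-1}$. In block $k$ we have $|z_j-p_j|\leq\varepsilon_k$. This holds at summits by \eqref{summit}, and at the other points by backward induction using \eqref{close}. For $j<m$ we have $\xi_j(a)-\xi_j(a_{k-1})=O(\varepsilon_k)$, and these points lie in a compact subset of $\Omega$.

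\medskip\noindent\textbf{Step 2: the choice of the blocks.}
Put $M_k(a)=Df_a^{n_k}(a)$, where the derivative is in the space variable, and put $N_k=e^{k^7}B_kG^{-1}$. For $k>k_0$ we choose block $k$, with $O(k)$ points, so that
\begin{equation}\label{exact}
(\text{matrix of block }k)\,M_{k-1}(a_{k-1})=N_k.
\end{equation}
The implied constants in this step do not depend on $k_0$.

Suppose that this has been done up to $k$, so that $n_k=O(k^2)$, and let $a$ be as in Step 1. By (P2), each of the $n_k$ factors of $M_k(a)$ differs from the corresponding factor in \eqref{exact} by a factor $I+O(\varepsilon_k)$. Moving these errors to the left multiplies each of them by at most $K_A^{n_k}$. Since $k_0$ is large, we get
\begin{equation}\label{approx}
M_k(a)=(I+\mathcal E_k)N_k,\qquad|\mathcal E_k|=O(n_kK_A^{n_k}\varepsilon_k)\leq e^{-k^3}.
\end{equation}

We now show that \eqref{exact} can be achieved. Let $M=M_{k-1}(a_{k-1})$. If $k=k_0+1$, then $M$ has at most $2k$ factors, so $|[M]^{\pm1}|\leq K_A^{2k}$, and $\log\det M=O(k^5)$. If $k>k_0+1$, then \eqref{approx} for $k-1$ gives $|[M]^{\pm1}|\leq e^{O(k)}$ and $\frac1d\log\det M=(k-1)^7+O(k)$. If $W$ is the matrix of the flights, then \eqref{exact} reads
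\[e^{s_k}G\,W\,DF(b_{k-1})\,M=N_k.\]
This prescribes $[W]$, with $|[W]^{\pm1}|\leq e^{O(k)}$. By the polar decomposition, $[W]$ is a product of $O(k)$ matrices $g\in SL_d(\R)$ with $|g^{\pm1}|\leq3$. Lemma \ref{flights} realizes it with $O(k)$ points, and then $\log\det W=O(k^5)$. Comparing determinants gives $s_k=k^7-\frac1d\log\det M+O(k^5)$, which lies in $[k^6,2k^7]$. This completes the induction.

\medskip\noindent\textbf{Step 3: proof of (a) and (c).}
Let $a$ be the parameter of the infinite solution, and define $\ell_k$ by $\xi_{n_k}(a)=z_{n_k}+\ell_k$. The estimate in (a) follows from \eqref{summit}. The heights of the $p_j$ tend to infinity, so $a$ escapes.

Pull $\cB(b_k,k^5)$ back by $\psi_j(\cdot,a)$ for $j=n_k-1,\dots,m$. We obtain sets which contain $z_m$ and whose diameters tend to $0$. Moreover
\[f\big(\cB(b_k,k^5)\big)\supset a+A\{x:e^{-k}\leq|x|\leq e^k\}.\]
So the forward images of any neighbourhood of $z_m$ cover $\R^d\setminus\{a\}$; compare \cite[Section 7]{BN} and \cite[Proposition 1]{Ts}. Thus $z_m\in\J(f)$, and hence $a\in\J(f)$.

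For (c), take $k$ so large that $z\in\cB(b_k,k^5)$, and apply Lemma \ref{shadow} with this ball in place of $D_{n_k}$. By \eqref{close} the resulting parameter is within $2\varepsilon_k$ of $a$.

\medskip\noindent\textbf{Step 4: proof of (b).}
Write $n=n_k$, $\xi_j=\xi_j(a)$ and $T_j=Df^{n-j}(\xi_j)$. For $j<n$ we have $|T_j||T_j^{-1}|\leq K_A^n$. We also have $|T_j^{-1}|=O(e^{-k^6})$, because $s_k\geq k^6$ and all steps from time $m$ on are expanding. Put
\[\Phi_j(u)=T_{j+1}\big(f(\xi_j+T_j^{-1}u)-\xi_{j+1}\big)=T_j\,\zeta_{\xi_j}(T_j^{-1}u).\]
By (P2), on the ball $|u|\leq e^{2k}$ the $C^r$ norm of $\Phi_j-\id$ is $O(K_A^ne^{4k-k^6})$, and $\xi_j+T_j^{-1}u\in\Omega$. Composing these $n=O(k^2)$ maps gives
\[f^n\big(a+M_k(a)^{-1}u\big)=\xi_n+u+O(e^{-k^5})\]
in the $C^r$ norm on $|u|\leq e^{2k}-1$. Finally, $F(x_k+y)=e^{-k^7}G(e_d+\zeta(y))$. So by \eqref{approx} we have $f(x_k+y)=a+M_k(a)^{-1}u$ with
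\[u=(I+\mathcal E_k)B_k\big(e_d+\zeta(y)\big).\]
This function of $y$ has $C^r$ norm $O(e^k)$, and (b) follows.
\end{proof}

\section{Universal dynamics of Zorich maps}

It remains to choose the matrices $B_k$. An \emph{instruction} at the \emph{address} $k$ consists of a matrix $B_k$ satisfying \eqref{adm}, a next address $k^+$, and a vector
\[v\in\Lambda-\tau e_d,\qquad\text{where }\tau=k^4+(k^+)^7.\]
Its \emph{model} is the map $y\mapsto B_k(e_d+\zeta(y))-v$, which equals $B_k\zeta$ if $B_ke_d=v$. An \emph{$r$-execution} of the instruction is any smooth map on $\cB(0,r_0)$ within $e^{-k^2}$ of the model in the $C^r$ norm. Since $b_k-x_{k^+}=\tau e_d$, Proposition \ref{tape}(b) says that for each $r$ and all large $k$,
\begin{equation}\label{exec}
f^{n_k+1}(x_k+y)=x_{k^+}+\ell+\Psi(y),
\end{equation}
where $\Psi$ is an $r$-execution and $\ell\in\Lambda$ does not depend on $y$. A \emph{chain} is a sequence of instructions at distinct addresses, each placed at the next address of the one before. By \eqref{exec} and periodicity, an iterate of $f$ carries out the composition of the executions along a chain. We will prove statements valid for all executions, so the instructions can be chosen before $a$ is known.

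The last coordinate of $DZ(p)^{-1}w$ is $\langle w,h(p')\rangle$, and $\langle\partial_1^2h,h\rangle=-|\partial_1h|^2$. So the coefficient of $y_1^2$ in the last coordinate of $\zeta$ is $-c_0$, where $c_0=|\partial_1h(p')|^2/2>0$. Let
\[\sigma(y)=y-c_0y_1^2e_d.\]
An \emph{elementary map of size $K$} is a map $y\mapsto Ny+t$ or a map $N_2\circ\sigma\circ N_1$. Here the matrices have positive determinant, and they, their inverses and $t$ have norm at most $K$. Every shear $y\mapsto y+\langle\eta,y\rangle^2u$ with $\eta\perp u$ is elementary, and in particular so is $\sigma^{-1}$. The compositions of elementary maps therefore form a group $\G$.

\begin{lemma}\label{move}
For each $r\geq1$ there is a constant $C_r$ with the following property. Let $k\geq C_r$, $K\geq k^8$ and $e^{-k}\leq\rho\leq K^{-C_r}$, and let $E$ be an elementary map of size $K$. Then there is a chain, of three instructions if $E$ is affine and of eight otherwise, such that the composition $\Psi$ of any $r$-executions satisfies
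\[\|\rho^{-1}\Psi(\rho\,\cdot)-E\|_{C^r(B(0,K))}\leq\rho^{1/5}.\]
The addresses, including the final next address, may be prescribed in $[k,2k]$. The chain does not depend on $r$.
\end{lemma}

We call this chain the \emph{move $E$ at scale $\rho$}.

\begin{proof}
All the numbers $\tau$ involved lie in $[1,K]$. Below, $C$ denotes constants that may depend on $r$. Put $\delta=\rho^{1/4}$ and $\Delta=\diag(\delta^2,\delta^3,\dots,\delta^3,\delta^4)$. By Taylor's formula, in the $C^r$ norm on a ball of radius $1\leq R\leq r_0\delta^{-2}$,
\begin{equation}\label{taylor}
\rho^{-1}\zeta(\rho y)=y+O(R^2\rho),\qquad\Delta^{-1}\zeta(\Delta y)=\sigma(y)+O(R^3\delta).
\end{equation}

Let $E(y)=Ny+t$, and let $\tau_1,\tau_2,\tau_3$ belong to the three addresses. Put
\[v_3=-\tau_3e_d,\qquad\beta_1=e_d,\qquad\beta_3=N^{-1}(v_3+\rho t).\]
Choose a unit vector $\beta_2$ making an angle of at least $\pi/4$ with both lines $\R\beta_1$ and $\R\beta_3$. Put $S_1=I$ and $S_4=N$. For $i=2,3$ define $S_i$ by
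\[S_i\beta_{i-1}=v_{i-1}:=\pm4e_1-\tau_{i-1}e_d,\qquad S_i\beta_i=e_d,\]
and by mapping $\{\beta_{i-1},\beta_i\}^\perp$ isometrically onto $\{e_1,e_d\}^\perp$. Choose the sign so that $\det S_i>0$. The matrices $B^{(i)}=S_{i+1}S_i^{-1}$ and their inverses have norm at most $K^C$, and $B^{(3)}B^{(2)}B^{(1)}=N$. They send $e_d$ to $v_1$, $v_2$ and $v_3+\rho t$ respectively. So the three models are $B^{(1)}\zeta$, $B^{(2)}\zeta$ and $B^{(3)}\zeta+\rho t$. By \eqref{taylor} their composition, rescaled by $\rho$, is $E+O(K^C\rho)$.

Next let $R_\tau=\diag(-1,1,\dots,1,-\tau)$. At two successive addresses, with numbers $\tau$ and $\tau'$, use the matrices
\[B=\rho^{-1}\Delta R_\tau,\qquad B'=\rho R_{\tau'}\Delta^{-1}\]
and the vectors $v=Be_d=-\tau e_d$ and $v'=B'e_d=-\tau'e_d$. By \eqref{taylor},
\[\rho^{-1}B'\zeta\big(B\zeta(\rho y)\big)=R_{\tau'}\sigma(R_\tau y)+O(K^C\delta).\]
To obtain $N_2\circ\sigma\circ N_1$, precede this pair by the three instructions for $R_\tau^{-1}N_1$ and follow it by the three for $N_2R_{\tau'}^{-1}$.

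In both cases the models give an error $O(K^C\rho^{1/4})$, and the intermediate points have norm at most $K^C\rho^{1/2}$. The matrices and their inverses have norm at most $K^C\rho^{-1/2}$. Replacing the models by executions adds an error of at most $(K/\rho)^Ce^{-k^2}\leq e^{2Ck-k^2}$. If $C_r$ is large, then the compositions are defined, \eqref{adm} holds because $K^C\rho^{-1/2}\leq\rho^{-1}\leq e^k$, and the total error is at most $\rho^{1/5}$.
\end{proof}

The next lemma is a real version of Anders\'en's theorem \cite{And}; see also \cite{Tur1}. We include the proof because only quadratic shears are available to us.

\begin{lemma}\label{dense}
Every $C^\infty$ embedding $g$ of the closed unit ball with constant positive Jacobian can be approximated in each $C^r$ norm by elements of $\G$.
\end{lemma}

\begin{proof}
Let $\overline\G$ be the closure of $\G$ in the group of diffeomorphisms of $\R^d$, for $C^\infty$ convergence on compact sets. Consider the polynomials $P$ for which $s_P(y)=y+P(y_1)e_d$ lies in $\overline\G$. They form a translation invariant vector space containing $y_1^2$. Let $l_\epsilon(y)=y+\epsilon y_de_1$ and $m_\epsilon=\diag(1,\dots,1,\epsilon)$. A direct computation gives
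\[m_\epsilon^{-1}\circ s_P^{-1}\circ l_\epsilon\circ s_P\circ m_\epsilon\longrightarrow s_{-PP'}\qquad(\epsilon\to0^+).\]
So the space contains polynomials of arbitrarily large degree, and hence all polynomials. After conjugation, $\overline\G$ contains the flow of every field $\langle\eta,y\rangle^nu$ with $\eta\perp u$. Every polynomial $H$ on $\R^d$ is a linear combination of powers of linear forms, so $\partial_jH\,e_i-\partial_iH\,e_j$ is a finite sum of such fields.

Composing with an affine map, we may assume that $g(0)=0$ and $Dg(0)=I$. Then $g_t(y)=g(ty)/t$ is a smooth isotopy of volume-preserving embeddings from $\id$ to $g$. By the Poincar\'e lemma its velocity field has the form $\sum_{i<j}(\partial_jH_{ij}\,e_i-\partial_iH_{ij}\,e_j)$, with smooth functions $H_{ij}(t,y)$ which we extend to $[0,1]\times\R^d$. Approximate them by polynomials in the $C^{r+2}$ norm on a large compact set. The time one map of the new field is $C^r$-close to $g$. By the Lie--Trotter product formula it is a $C^r$ limit, on the unit ball, of compositions of the flows found above.
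\end{proof}

\begin{proposition}\label{universal}
There are instructions at odd addresses such that the map $f$ of Proposition \ref{tape} satisfies \textup{(W3)}, whatever the launch and the remaining $B_k$ are. Moreover, in \textup{(W3)} the ball $\chi(\cB(0,1))$ and its first $n-1$ images lie in $\Omega$.
\end{proposition}

\begin{proof}
Let $(g_i)$ be a sequence in $\G$ all of whose tails are dense in $\G$. Write $g_i$ as a composition of elementary maps. For a large odd number $k=k(i)$, join the corresponding moves, with $K=k^8$ and $\rho=e^{-k}$, at consecutive odd addresses starting from $k$. Let the final next address be $k$ again. We take $k(i)>2k(i-1)$ so large that all the addresses lie in $[k,2k]$ and that, for every $r\leq i$, the composition $\Psi$ of any $r$-executions satisfies
\[\|\rho^{-1}\Psi(\rho\,\cdot)-g_i\|_{C^r(\cB(0,1))}\leq1/i.\]
For fixed $r$ and large $i$, \eqref{exec} gives $n$ and $\ell\in\Lambda$ with $f^n(x_k+\rho y)=x_k+\ell+\Psi(\rho y)$. With $\chi(y)=x_k+\ell+\rho y$, periodicity gives $\chi^{-1}\circ f^n\circ\chi=\rho^{-1}\Psi(\rho\,\cdot)$. Now apply Lemma \ref{dense}. The last assertion follows from Proposition \ref{tape}(b).
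\end{proof}

\section{Wandering domains of Zorich maps}

An infinite chain of contracting moves gives an open set with disjoint forward images. To know that it wanders as a component, we must surround it by the Julia set. We do this by sending nearby points onto the orbit of $a$.

Put $C_*=8C_1$, with $C_1$ from Lemma \ref{move}. A \emph{state} is a pair $(k,\rho)$ with $k$ even and $e^{-k}\leq\rho\leq k^{-C_*}$.

\begin{lemma}\label{stage}
Let $X'\subset B(0,1)$ be compact, let $q\in B(0,1)$ lie in the unbounded component of $\R^d\setminus X'$, and let $0<\eta<1$. Let $(k,\rho)$ be a state, with $k$ large in terms of $X'$, $q$ and $\eta$. Then there are a state $(k',\rho')$, with $k'$ as large as we wish, and a chain leading from $k$ to $k'$ through consecutive even addresses, one of which we denote by $j$, such that the following hold for all $1$-executions.
\begin{enumerate}[label=(\roman*)]
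\item Their composition $\Psi$ satisfies $\|\Psi(\rho\,\cdot)/\rho'-\id\|_{C^1(X')}\leq\eta$.
\item Their composition up to and including the address $j$ takes every value within $e^{-j^2}$ of $b_j-x_{j+2}$ at some point $\rho q^*$ with $|q^*-q|\leq\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a compact neighbourhood $X''\subset B(0,1)$ of $X'$ such that $q$ lies in the unbounded component of its complement. Let $\eta'$ be a small multiple of $\eta$.

\medskip\noindent\textbf{Step 1: contraction.}
Perform the move $y\mapsto y/2$ repeatedly, the $i$-th time starting from the address $k+6i$ at scale $2^{-i}\rho$, with $K=(k+6i)^8$. For large $k$ all the pairs $(k+6i,2^{-i}\rho)$ are states, so Lemma \ref{move} applies. We stop at a state $(n,\omega)$ with $n$ as large as we wish. Since $\frac16\log2>\frac1{10}$, we may assume that $\omega\leq e^{-n/10}$. The errors form a geometric series. So if $\Psi_0$ is the composition, then $\Psi_0(\rho\,\cdot)/\omega$ is within $O(\rho^{1/5})$ of the identity in $C^1(B(0,2))$, uniformly in $n$. For large $k$ this distance is less than $\eta'$, the map sends $X'$ into $X''$, and the image of $B(q,\eta)$ contains $B(q,\eta/2)$.

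\medskip\noindent\textbf{Step 2: moving $q$ far away.}
The compactly supported volume-preserving diffeomorphisms of a domain act transitively on it. So by Lemma \ref{dense} there is $g\in\G$, independent of $n$, with $\|g-\id\|_{C^1(X'')}\leq\eta'$ and $|g(q)|\geq1/\eta'$. Put $w_0=g(q)$. Given $w_i$, choose a unit vector $u_i\perp w_i$ and put
\[\sigma_i(y)=y+\sqrt3\,|w_i|^{-3}\langle w_i,y\rangle^2u_i,\qquad w_{i+1}=\sigma_i(w_i).\]
Then $|w_{i+1}|=2|w_i|$, while $\|\sigma_i-\id\|_{C^1(B(0,3))}=O(1/|w_i|)$. Stop at the first index $\iota$ with $R:=|w_\iota|\geq n^{C_*+8}$, so that $\iota=O(\log n)$. The map
\[\Theta_0=\sigma_{\iota-1}\circ\dots\circ\sigma_0\circ g\]
sends $q$ to $w_\iota$ and is within $O(\eta')$ of the identity in $C^1(X'')$. We append the moves for the elementary factors of $g$ and for the $\sigma_i$, at scale $\omega$ and with $K=n^{C_*+9}$. They use $O(\log n)$ addresses, so Lemma \ref{move} applies with $n$ in place of $k$.

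\medskip\noindent\textbf{Step 3: aiming at the orbit of $a$.}
We append one more affine move $N$ at the same scale, and then a single instruction, whose address is $j$. Write $b_j-x_{j+2}=\tau e_d$, so that $\tau\asymp n^7$. Since $\omega R$ is small, we can choose $v\in\Lambda-\tau e_d$ with
\[\frac{\tau}{\omega R}\leq|v|\leq\frac{2\tau}{\omega R}.\]
Let $B_j$ be $|v|$ times a rotation, with $B_je_d=v$. Then \eqref{adm} holds, since $R\geq2\tau$ and $\omega\geq e^{-n}$. Let $N$ be a positive multiple of a rotation with $\omega B_jNw_\iota=\tau e_d$. Its norm lies in $[1/2,1]$, and
\[\omega B_jN=\rho'\mathcal O,\qquad\rho':=\tau/R\asymp n^{-C_*-1},\]
where $\mathcal O$ is a rotation.

Let $\Psi_1$ be the composition of the executions from $n$ up to and including $j$, and put $\Theta=(\rho'\mathcal O)^{-1}\Psi_1(\omega\,\cdot)$. Each move has error at most $\omega^{1/5}$. By \eqref{taylor}, the last instruction contributes an error $O(K^2\omega)$ after this normalization. The first two derivatives of $\sigma_i^{\pm1}$ are bounded by an absolute constant on $B(0,3|w_i|)$, and there are $O(\log n)$ of these maps. So errors are magnified by at most a power of $n$, and by induction along the chain
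\[\Theta=\Theta_0+O(n^C\omega^{1/5})\quad\text{in }C^1\text{ on }X''\cup\cB(q,\omega^{1/10}).\]
For the same reason $\Theta_0$ and $\Theta_0^{-1}$ have Lipschitz constant $n^C$ on the balls of radius $n^{-C}$ about $q$ and $w_\iota$. As $\omega\leq e^{-n/10}$, the map $\Theta_0^{-1}\circ\Theta$ moves the points of $\cB(q,\omega^{1/10})$ by $o(\omega^{1/10})$. By Brouwer's theorem its image contains $B(q,\omega^{1/10}/2)$. Hence the image of $\Theta$ contains a ball about $w_\iota$ of radius at least $\omega$. Since $\rho'\mathcal Ow_\iota=\tau e_d$ and $\rho'\omega>e^{-j^2}$, this and Step 1 prove (ii).

\medskip\noindent\textbf{Step 4: undoing the rotation.}
Finally append the move $\mathcal O^{-1}$ at scale $\rho'$, with $K=n^8$. It leads to an address $k'\leq2n$, and $(k',\rho')$ is a state if $n$ is large. On $X'$ the whole rescaled composition is within $O(\eta')+o(1)$ of the identity in the $C^1$ norm, as $n\to\infty$. This proves (i).
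\end{proof}

\begin{proposition}\label{wander}
Let $X$ be a full compact set. There are instructions at even addresses such that the map $f$ of Proposition \ref{tape} satisfies \textup{(W2)}, whatever the launch and the remaining $B_k$ are.
\end{proposition}

\begin{proof}
We may assume that $X\subset B(0,1/4)$. Let $X(\delta)$ be its closed $\delta$-neighbourhood, and put $\delta_0=1/4$. Since $X$ is full, we can choose points $q_i$ and numbers $\delta_i$ inductively so that
\[0<\delta_i<\dist(q_i,X)\leq\delta_{i-1}/4,\]
the point $q_i$ lies in the unbounded component of $\R^d\setminus X(\delta_i)$, and the $q_i$ accumulate at every point of $\partial X$. Using a cut-off function, choose $\eta_i\leq\delta_i/20$ so small that any map within $\eta_i$ of the identity in $C^1(X(\delta_i))$ agrees on $X(3\delta_i/4)$ with a map within $\delta_i/20$ of the identity in $C^1(\R^d)$.

Apply Lemma \ref{stage} successively to $X(\delta_i)$, $q_i$ and $\eta_i$. The $i$-th chain leads from a state $(k(i),\rho_i)$ to a state $(k(i+1),\rho_{i+1})$, and we take $k(i+1)$ large enough for the next application. This defines the instructions.

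Now let $f$ be given by Proposition \ref{tape}, and put $\chi_i(y)=x_{k(i)}+\rho_iy$. By \eqref{exec} and Lemma \ref{stage}(i), there is $i_0$ such that for $i\geq i_0$ we have
\[f^{m_i}\circ\chi_i\equiv\chi_{i+1}\circ g_i\quad\text{on }X(3\delta_i/4),\qquad\|g_i-\id\|_{C^1(\R^d)}\leq\delta_i/20,\]
for some integers $m_i\geq1$ and maps $g_i$. By Lemma \ref{stage}(ii) and Proposition \ref{tape}(a), there is a point $q_i^*$ within $\eta_i$ of $q_i$ such that an iterate of $\chi_i(q_i^*)$ is congruent to a point of the orbit of $a$. Hence $\chi_i(q_i^*)\in\J(f)$.

The compositions $g_m\circ\dots\circ g_i$ converge as $m\to\infty$, in $C^1$ on compact sets, to a map $H_i$ with $\|H_i-\id\|_{C^1(\R^d)}\leq\delta_i/10$. It is a diffeomorphism, and $H_i=H_{i+1}\circ g_i$. So the maps $\varphi_i=\chi_i\circ H_i^{-1}$ satisfy
\begin{equation}\label{conj}
f^{m_i}\circ\varphi_i\equiv\varphi_{i+1}\quad\text{on }X(\delta_i/2).
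\end{equation}
Let $\varphi=\varphi_{i_0}$. For $i>i_0$ the point $y_i=H_i(q_i^*)$ lies in $X(\delta_{i-1}/2)$. By \eqref{conj}, an iterate of $\varphi(y_i)$ is congruent to $\varphi_i(y_i)=\chi_i(q_i^*)$, and so $\varphi(y_i)\in\J(f)$. The $y_i$ accumulate at every point of $\partial X$, and therefore $\varphi(\partial X)\subset\J(f)$.

Write $X_n=f^n(\varphi(X))$. By \eqref{conj}, along a sequence of times $n$ the heights in $X_n$ tend uniformly to $-\infty$. Along this sequence $X_{n+l}$ converges to the point $\xi_{l-1}(a)$, for each fixed $l\geq1$. So $X_n\cap X_{n+l}=\emptyset$ for arbitrarily large $n$, and hence for all $n$.

Let $V$ be a component of $\varphi(\operatorname{int}X)$. Its forward images miss $V$, so $V\cap\J(f)=\emptyset$ by the definition of the Julia set. Each $f^n(V)$ is therefore a domain disjoint from $\J(f)$. Its boundary lies in $f^n(\partial V)\subset\J(f)$, so it is a component of $\R^d\setminus\J(f)$. These components are pairwise disjoint, and $V$ is a wandering domain.
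\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{plane} and \ref{hyp}}

Given a good matrix $A$, use the instructions of Propositions \ref{universal} and \ref{wander}, and put $B_k=I$ at all unused addresses. Proposition \ref{tape} then shows that
\begin{equation}\label{wild}
\text{the image of every launch contains an $a$ for which $f_{A,a}$ is $X$-wild.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{control} applies when $\lambda>L$, so good matrices exist. Launches always exist, and the first assertion follows from \eqref{wild}.

Suppose that $h(0)=e_d$, $\lambda>L$ and $\nu>8L$. By Proposition \ref{control} there are good matrices $A$ arbitrarily close to $A_{\nu,\lambda}$ with $Ae_d=\nu\lambda e_d$. Since $|A_{\nu,\lambda}^{-1}|=1/\nu$, we may assume that $8L|A^{-1}|<1$. Lemma \ref{launch} with $N=0$ gives launches arbitrarily close to $0$, and we apply \eqref{wild}. For the standard map, Proposition \ref{control} applies whenever $\lambda\neq\pi/2$, so the same proof works for all such $\lambda\geq1$. The value $\lambda=\pi/2$ follows by taking limits.
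\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
For $d=2$ the standard map has $h(u)=(\sin\frac{\pi u}2,\cos\frac{\pi u}2)$, and $\Omega=\R^2$. Identify the point $(u,t)$ with $z=t+i\pi u/2$. The family $f_{A,a}$ becomes $z\mapsto\tilde A(e^z)+b$, where $\tilde A(w)=\alpha w+\beta\bar w$ is an arbitrary real-linear map with $|\beta|<|\alpha|$. Conjugation by a translation turns this into $\alpha e^be^z+\beta e^{\bar b}e^{\bar z}$, and leaves $|\beta/\alpha|$ unchanged. Properties (W1) and (W2) are invariant under affine conjugacy. Property (W3) also carries over, because the proof of Proposition \ref{universal} works equally well with any fixed ball in place of the unit ball.

The semigroup $S(A)$ is conjugate to the one generated by the maps $w\mapsto[\tilde A](e^{i\theta}w)$, where $\theta$ runs through an open interval of length $\pi$. So all its orbits on lines are dense. By the polar decomposition, for some $\theta$ in the closed interval this map is, up to sign, symmetric and positive definite. It is proximal if $\beta\neq0$. By Lemma \ref{criterion}, every $A$ with $\beta\neq0$ is controllable, and it is good because $\Omega=\R^2$. The first assertion now follows from \eqref{wild}.

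The map $\kappa e^z$ corresponds to $A=\diag(2\kappa/\pi,\kappa)$ and $a=0$. Take instead $A=\diag(\nu,\kappa)$, with $\nu$ close to but different from $2\kappa/\pi$. This matrix is good. Along the vertical axis $DF$ is diagonal with positive entries, and
\[D\xi_{n+1}(0)=DF(\xi_n(0))\,D\xi_n(0)+I.\]
So for $N\geq1$ the matrix $D\xi_N(0)$ is diagonal with entries greater than $1$. Lemma \ref{launch} applies with $N$ large, and \eqref{wild} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
Let $\mathcal P$ be an orientation-preserving smooth diffeomorphism of $\R^2$ with a Plykin attractor. For small $\epsilon>0$ define a diffeomorphism of $\R^2\times\R^{d-2}$ by
\[g(u,w)=\Big(\mathcal P(u),\ \frac{\epsilon w_1}{\det D\mathcal P(u)},\ \epsilon w_2,\dots,\epsilon w_{d-2}\Big).\]
It has constant Jacobian, and the copy of the Plykin attractor in $w=0$ is a hyperbolic attractor of $g$. After rescaling, this attractor is the maximal invariant set of an open set $T$ with $g(\overline T)\subset T$ and $\overline T\subset B(0,1)$. This situation persists under $C^1$-small perturbations of $g$; see \cite[Sections 17.2 and 18.2]{KH}.

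Let $(A,a)$ be any parameter obtained from \eqref{wild}. By Proposition \ref{universal} there are $n$ and $\chi$ such that $\chi(T)$ is a trapping region for a Plykin attractor of $f_{A,a}^n$. The orbits involved lie in $\Omega$, so this remains true for all nearby parameters. By Proposition \ref{tape}(c) there is $\tilde a$ arbitrarily close to $a$ whose orbit under $f_{A,\tilde a}$ meets $\chi(T)+\Lambda$. This orbit enters $\chi(T)$ after $n$ further steps, and that is an open condition on the parameter. All periodic points of the attractor are saddles, so such an orbit is not attracted to an attracting cycle. Thus every parameter given by \eqref{wild} lies in the closure of an open set with the required property. By the proof of Theorem \ref{main}, so do the parameters $(A_{\nu,\lambda},0)$.
\end{proof}

\section{Questions and Remarks}

\subsection{The parameters with full Julia set}
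Theorem \ref{main} shows that for large $\nu$ the conclusion of Tsantaris's theorem is unstable within the family. Our argument needs an omitted value whose orbit can be steered, so it does not decide the following.

\begin{question}
Does the set of $(A,a)$ with $\J(f_{A,a})=\R^d$ have empty interior? Does it have measure zero?
\end{question}

\subsection{Other wandering domains}
The orbits of our wandering domains accumulate both at $a$ and at infinity. The proof also uses the smoothness of $h$ on a large set.

\begin{question}
For the standard Zorich map, can $AZ+a$ have a wandering domain with bounded orbit? Does the family contain a map with a wandering domain for every bi-Lipschitz $h$?
\end{question}

\subsection{The Jacobian}
The restriction to constant Jacobian in (W3) comes from the method, since the only non-linear map that we extract from $\zeta$ is a shear.

\begin{question}
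Is there a map $AZ+a$ whose rescaled iterates approximate all orientation-preserving embeddings of the ball?
\end{question}

\end{document}
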